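\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Busemann functions on hyper-K\"ahler manifolds of type $A_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the Ricci-flat case of the properness problem for Busemann functions. In every dimension $n\ge 4$ there is a complete Ricci-flat manifold whose Busemann function $b_p$ at any point satisfies $\liminf_{x\to\infty} b_p(x)/d(p,x)=-1$, the least value allowed by the triangle inequality, and whose horofunction boundary is a single point. In dimension four the examples are simply connected and hyper-K\"ahler. The value $-1$ also occurs on every smooth surface $xy=f(z)$ for which the entire function $f$ has infinitely many zeros, with volume growth arbitrarily close to Euclidean.
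\end{abstract}

\section{Introduction}
The Gibbons--Hawking ansatz \cite{GH} associates a Ricci-flat K\"ahler $4$-manifold with a set of points in $\R^3$. Anderson, Kronheimer and LeBrun \cite{AKL} showed that the set may be infinite, and the resulting spaces are said to be of type $A_\infty$ \cite{G}. Their volume growth, complex structures and tangent cones at infinity were investigated by Hattori \cite{H1,H2,H3}. Here we study their rays and Busemann functions.

Let $M$ be a complete noncompact Riemannian manifold. The Busemann function at a point $p\in M$ is
\begin{equation}\label{busemann}
b_p(x):=\lim_{r\to\infty}\big(r-d(x,\partial B(p,r))\big)=\limsup_{y\to\infty}\big(d(p,y)-d(x,y)\big).
\end{equation}
It satisfies $|b_p(x)|\le d(p,x)$ and $|b_p-b_q|\le d(p,q)$. It is called proper if its sublevel sets are compact. Under nonnegative sectional curvature $b_p$ is proper, and this fact underlies the soul theorem \cite{CG}. Under nonnegative Ricci curvature it is proper if the volume growth is Euclidean, by Shen \cite{Sh}, or linear, by Sormani \cite{So}. Whether nonnegative Ricci curvature alone suffices was a long-standing question, answered by Pan and Wei.

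\begin{thm}[\cite{PW}]\label{previous}
There are complete noncompact manifolds of positive Ricci curvature whose Busemann function at a point is not proper.
\end{thm}

Examples on $\R^3$, and examples with $2$-positive curvature operator, have since been found \cite{P1,P2}. These constructions choose warping functions subject to curvature inequalities, and they leave open the case of Ricci-flat metrics. We show that properness fails in that case too, by the largest possible amount.

\begin{thm}\label{main}
For every $n\ge4$ there is a complete noncompact Ricci-flat manifold $M$ of dimension $n$ such that
\begin{equation}\label{minusone}
\liminf_{x\to\infty}\frac{b_p(x)}{d(p,x)}=-1
\end{equation}
for every $p\in M$. Moreover $\lim_{y\to\infty}(d(p,y)-d(x,y))$ exists for all $p,x\in M$. For $n=4$ the manifold is simply connected and hyper-K\"ahler.
\end{thm}

The second assertion says that the horofunction boundary is one point. In particular the Busemann functions of all rays and all points agree up to additive constants. The range of dimensions is optimal, because Ricci-flat manifolds of dimension at most three are flat. We know of no earlier example, even with only ${\rm Ric}\ge0$, in which $b_p$ was shown to be unbounded below. Our manifolds have infinite topological type, and we make no claim about Ricci-flat manifolds of finite type.

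Theorem \ref{main} rests on Theorem \ref{main2} below. Put $e=(1,0)\in\R\times\C=\R^3$.

\begin{definition}\label{lacunary}
A set $A\subset\R^3$ is \emph{lacunary} if it is a disjoint union of finite sets $A_1,A_2,\dots$, called clusters, with $N_j:=\sharp A_j\ge 1$, and there are $D_j>0$ such that, as $j\to\infty$,
\[
\frac{N_{j+1}}{N_j}\to\infty,\qquad
\frac{N_{j+1}/D_{j+1}}{N_j/D_j}\to0,\qquad
\max_{a\in A_j}\Big|\frac{a}{D_j}+e\Big|\to0 .
\]
\end{definition}

An example, with $N_j=j!$ and $D_j=(j!)^2$, is
\begin{equation}\label{example}
A_j=\{-((j!)^2+k)e;\ k=1,\dots,j!\}.
\end{equation}

\begin{thm}\label{main2}
Let $X$ be the hyper-K\"ahler manifold associated with a lacunary set.
\begin{itemize}
\item[{\rm (i)}] Any two unit speed rays $\gamma,\gamma'$ in $X$ satisfy $d(\gamma(s),\gamma'(s))=o(s)$ as $s\to\infty$.
\item[{\rm (ii)}] Equality \eqref{minusone} holds for every $p\in X$.
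\end{itemize}
\end{thm}

The closest earlier work on these spaces is \cite{H3}, where widely separated groups of points are used to produce many tangent cones at infinity. Knowing the geometry at one scale is not enough for our purpose, since $b_p(x)$ depends on all scales beyond that of $x$. Indeed, at the scale of one cluster our manifold looks like a cone of nonnegative curvature, whose own Busemann functions are nonnegative and proper.

The proof therefore follows rays through infinitely many scales. Between two clusters, the image of a ray in $\R^3$ is almost radial. While it passes the scale of a cluster, it follows a parabola, and the angle it makes with $e$ is doubled. An angle cannot exceed $\pi$, so every ray must point almost in the direction $e$. A ray issuing from the $j$-th cluster must then travel back past the base point, and this gives \eqref{minusone}.

Section 2 recalls the metrics and estimates distances in the orbit space. Section 3 identifies the underlying complex surfaces. Section 4 describes the orbit space between the clusters and near a cluster, and Section 5 proves Theorem \ref{main2}. In Section 6 we deduce Theorem \ref{main}, and prescribe the complex structure together with a lower bound for the volume growth.

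\section{Gibbons--Hawking metrics}
\subsection{The construction}
We recall the following facts from \cite{AKL,GH}. Let $A\subset\R^3$ be a nonempty set with $\sum_{a\in A}(1+|a|)^{-1}<\infty$, and put
\[
V(\zeta):=\sum_{a\in A}\frac{1}{2|\zeta-a|},\qquad \zeta=(t,z)\in\R\times\C .
\]
There is a simply connected $4$-manifold $X=X(A)$ with an action of $S^1=\R/2\pi\mathbb{Z}$ and a proper orbit map $\mu:X\to\R^3$. There is one fixed point over each $a\in A$, and the action is free elsewhere. For a connection form $\theta$ with $d\theta=\mu^*(*dV)$, the metric
\[
g=V|d\zeta|^2+V^{-1}\theta^2
\]
extends to a complete hyper-K\"ahler metric on $X$. One of its parallel complex structures, $I$, has $dz$ and $Vdt+i\theta$ as $(1,0)$-forms, and
$\Omega=(Vdt+i\theta)\wedge dz$ extends to a holomorphic symplectic form on $(X,I)$.

\subsection{Distances in the orbit space}
From now on $d_X$ denotes the distance of $X$, and $d(\zeta,\zeta')$ the distance between the orbits over $\zeta,\zeta'\in\R^3$. Thus $d$ is the length metric defined by $\int\sqrt V|d\zeta|$, and $(\R^3,d)$ is a proper geodesic space. If $p$ is a fixed point, then $d_X(p,y)=d(\mu(p),\mu(y))$. We write $B(c,r)\subset\R^3$ for a closed Euclidean ball, and $C$ for positive constants that may change from line to line.

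\begin{lem}\label{diam}
The $d$-diameter of $B=B(c,r)$ is at most
\[
Cr\Big(\sum_{a\in A}\frac1{\max(r,|a-c|)}\Big)^{1/2},
\]
where $C$ is an absolute constant.
\end{lem}
\begin{proof}
We use the standard averaging over segments. Let $\zeta\in B$. In polar coordinates about $\zeta$, the mean over $x\in B$ of the length of the segment $[\zeta,x]$ is seen to be at most
\[
C\int_B\frac{\sqrt{V(x)}}{|x-\zeta|^2}dx\le
C\Big(\int_B\frac{V(x)\,dx}{|x-\zeta|^{3/2}}\Big)^{1/2}\Big(\int_B\frac{dx}{|x-\zeta|^{5/2}}\Big)^{1/2}.
\]
The last integral is at most $Cr^{1/2}$. Also
\[
\int_B\frac{dx}{|x-a||x-\zeta|^{3/2}}\le\frac{Cr^{3/2}}{\max(r,|a-c|)}.
\]
For $|a-c|\ge2r$ this follows from $|x-a|\ge|a-c|/2$. Otherwise we bound the integrand by $|x-a|^{-5/2}+|x-\zeta|^{-5/2}$. Summing over $a$ bounds the mean of $d(\zeta,x)$, and the triangle inequality finishes the proof.
\end{proof}

For $r>0$ put
\[
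w(r):=\sum_{a\in A}\frac{1}{2\max(r,|a|)},\qquad
\ell(r):=r\sqrt{w(r)},\qquad S(r):=\int_0^r\sqrt{w(\rho)}\,d\rho .
\]
The function $w$ is nonincreasing and $rw(r)$ is nondecreasing. Hence
\begin{equation}\label{ell}
\ell(\rho)\le\sqrt{\rho/r}\;\ell(r)\quad(\rho\le r),\qquad \ell(r)\le S(r)\le2\ell(r).
\end{equation}
The triangle inequality and Lemma \ref{diam} give
\begin{equation}\label{ball}
V\ge \tfrac12w(r)\ \text{ on }B(0,r),\qquad {\rm diam}_d\,B(0,r)\le C\ell(r).
\end{equation}

\section{The underlying complex surface}
This section is needed only for Theorem \ref{prescribed}. Hattori \cite[Theorem 6.2]{H2} proved that, when the projection of $A$ to $\C$ is closed and discrete, the holomorphic symplectic structure depends only on this projection and on the order types of its fibres. The following explicit form of a special case is obtained by his method of $\C^\times$-equivariant charts, which goes back to LeBrun \cite{L}.

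\begin{prop}\label{complex}
Let $f$ be an entire function whose zeros $z_1,z_2,\dots$ are all simple, and let $A=\{(t_n,z_n)\}$ satisfy the summability condition. Whatever the numbers $t_n$ are, $(X(A),I,\Omega)$ is isomorphic to
\[
X_f:=\{(x,y,z)\in\C^3;\ xy=f(z)\}
\]
with the form $x^{-1}dx\wedge dz$.
\end{prop}
\begin{proof}
If $\xi$ generates the circle action, then $-I\xi$ is the horizontal lift of $V^{-1}\partial_t$. It is complete, because $\int V dt$ diverges at $t=\pm\infty$ and at the points of $A$. So the action extends to a holomorphic $\C^\times$-action. A fibre of $z$ over a point other than the $z_n$ is one free orbit. The fibre over $z_n$ consists of a fixed point and two free orbits $O_n^\pm=\{\pm(t-t_n)>0\}$.

Let $X^\pm$ be the complement of the union of the closures of the $O_n^\mp$. Then $z:X^\pm\to\C$ is a holomorphic principal $\C^\times$-bundle, hence trivial. We obtain functions $x$ on $X^+$ and $y$ on $X^-$, of weights $1$ and $-1$, such that $(x,z)$ and $(y,z)$ are biholomorphisms onto $\C^\times\times\C$. On $X^+\cap X^-$ we have $xy=F(z)$, where $F$ is holomorphic and zero-free away from the $z_n$.

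Near the $n$-th fixed point choose holomorphic coordinates $(u,v)$ linearizing the circle action. The action preserves $\Omega$ and is free off the fixed point, so we may take the weights to be $1,-1$. Then $X^+=\{u\ne0\}$ and $X^-=\{v\ne0\}$ locally. The invariant function $z$ is a function of $uv$, and $dz$ is the contraction of $\Omega$ with $u\partial_u-v\partial_v$. Hence $z-z_n$ is $uv$ times a unit. The invariant functions $x/u$ and $y/v$ are zero-free holomorphic functions of $uv$ near $uv=0$. It follows that $F$ has a simple zero at $z_n$, and that $x,y$ extend holomorphically to $X$.

After multiplying $x$ by the zero-free entire function $f/F$, we have $F=f$. Now $(x,y,z)$ maps $X^+$, $X^-$ and the fixed point set bijectively onto the subsets $\{x\neq0\}$, $\{y\ne0\}$ and $\{x=y=0\}$ of $X_f$, so it is biholomorphic. The forms $\Omega$ and $x^{-1}dx\wedge dz$ agree, since their contractions with the generator of the action are both $dz$.
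\end{proof}

\section{Metric structure of $X/S^1$}
In Sections 4 and 5 the set $A$ is lacunary. Definition \ref{lacunary} implies the summability condition, as well as
\begin{equation}\label{sums}
\frac{D_{j+1}}{D_j}\to\infty,\qquad \sum_{k<j}N_k=o(N_j),\qquad
\sum_{k>j}\frac{N_k}{D_k}=o\Big(\frac{N_j}{D_j}\Big).
\end{equation}
We always take $j$ so large that a point $a\in A_k$ has $|a|\le2D_j$ if $k\le j$, and $|a|\ge D_k/2\ge D_{j+1}/2$ if $k>j$. For $\zeta\ne0$, let $\angle\zeta\in[0,\pi]$ be the Euclidean angle between $\zeta$ and $e$.

The projection of a ray of $X$ need not be a ray, so we work with a slightly larger class of curves.

\begin{definition}
Let $\cR_j$ be the set of $1$-Lipschitz curves $\sigma:[0,\infty)\to(\R^3,d)$ with
\[
|\sigma(0)|\le2D_j,\qquad d(\sigma(0),\sigma(s))\ge s-\ell(D_j)\quad\text{for all }s\ge0 .
\]
For $\sigma\in\cR_j$ and $r\ge2D_j$, let $\tau(r)$ be the first time at which $|\sigma|=r$. Put
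\[
\vartheta_j(\sigma):=\angle\sigma\big(\tau(\sqrt{D_jD_{j+1}})\big).
\]
\end{definition}

We have $\cR_j\subset\cR_{j+1}$. If $\gamma$ is a ray of $X$, then $\mu\circ\gamma\in\cR_j$ for all large $j$, because $s-d(\mu\gamma(0),\mu\gamma(s))$ is at most the diameter of the orbit of $\gamma(0)$.

\subsection{The region between two clusters}
Put $\eta(r):=\sqrt{D_j/r}+r/D_{j+1}$. The constants in this subsection are absolute.

\begin{lem}\label{radial}
If $\sigma\in\cR_j$ and $r=|\sigma(s)|\in[4D_j,D_{j+1}/4]$, then
$|s-S(r)|\le C\eta(r)\ell(r)$.
\end{lem}
\begin{proof}
Comparing $V$ and $w$ term by term, we find
\begin{equation}\label{Vw}
\Big|\sqrt{V(\zeta)/w(\rho)}-1\Big|\le4\Big(\frac{D_j}{\rho}+\frac{\rho}{D_{j+1}}\Big)
\quad\text{for }\rho=|\zeta|\in[4D_j,D_{j+1}/4].
\end{equation}
By \eqref{ell} we have $\sqrt{w(\rho)}\le\ell(r)/\sqrt{\rho r}$ for $\rho\le r$, so
\[
\int_{4D_j}^r\Big(\frac{D_j}{\rho}+\frac{\rho}{D_{j+1}}\Big)\sqrt{w(\rho)}\,d\rho\le\eta(r)\ell(r).
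\]
Every curve from $B(0,4D_j)$ to $\sigma(s)$ crosses all the intermediate spheres, and the radial segment is such a curve. Hence the distance from $B(0,4D_j)$ to $\sigma(s)$ differs from $S(r)-S(4D_j)$ by at most $4\eta(r)\ell(r)$. Finally $S(4D_j)$, $\ell(D_j)$ and the diameter of $B(0,4D_j)$ are all at most $C\sqrt{D_j/r}\,\ell(r)$, by \eqref{ell} and \eqref{ball}.
\end{proof}

\begin{prop}\label{neck}
There are $C,\Lambda_0$ with the following property. Suppose that $\Lambda\ge\Lambda_0$, $D_{j+1}>\Lambda^2D_j$ and $\sigma\in\cR_j$. Then, for $\tau(\Lambda D_j)\le s\le\tau(D_{j+1}/\Lambda)$, we have $\sigma(s)\ne0$ and
\[
|\angle\sigma(s)-\vartheta_j(\sigma)|\le C\Lambda^{-1/4}.
\]
\end{prop}
\begin{proof}
Let $\Lambda D_j\le r\le D_{j+1}/\Lambda$, and write $\eta=\eta(r)$, $\ell=\ell(r)$. Note that $\eta\le2\Lambda^{-1/2}$. Consider the arc of $\sigma$ between the times $\tau(r/2)$ and $\tau(r)$. If it met the sphere of radius $r/4$, Lemma \ref{radial} would give $S(r/2)-S(r/4)\le C\eta\ell$. The left side is at least $\ell/4$, so this is impossible when $\Lambda_0$ is large.

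On this arc we can therefore write $\sigma=\rho\omega$ with $r/4\le\rho\le r$ and $\omega\in S^2$. Let $\Theta$ be the length of $\omega$, and put $\Delta=S(r)-S(r/2)\le2\ell$. By Lemma \ref{radial} the arc has $d$-length at most $\Delta+C\eta\ell$. Using \eqref{Vw} and Minkowski's inequality, we get
\[
\Delta+C\eta\ell\ \ge\ \int\sqrt{w(\rho)}\sqrt{\dot\rho^2+\rho^2|\dot\omega|^2}\,ds\ \ge\ \sqrt{\Delta^2+(\ell\Theta/4)^2}.
\]
Thus $\Theta\le C\sqrt{\eta(r)}$.

Apply this to those radii $r_i=2^{-i}D_{j+1}/\Lambda$, $i\ge0$, which are at least $\Lambda D_j$. The corresponding arcs cover the time interval in question, and this interval contains $\tau(\sqrt{D_jD_{j+1}})$. The assertion follows from
\[
\sum_i\sqrt{\eta(r_i)}\le\sum_i\big((D_j/r_i)^{1/4}+(r_i/D_{j+1})^{1/2}\big)\le C\Lambda^{-1/4}.\qedhere
\]
\end{proof}

\subsection{The scale of a cluster}
Put $L_j:=\sqrt{N_jD_j/2}$ and
\[
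V_j(\zeta):=\frac{2D_j}{N_j}V(D_j\zeta),\qquad
d_j(\zeta,\zeta'):=\frac{d(D_j\zeta,D_j\zeta')}{L_j}.
\]
Then $d_j$ is the length metric of $V_j|d\zeta|^2$. By \eqref{sums}, $\ell(D_j)/L_j\to1$. Let $d_\infty$ be the length metric of $V_\infty|d\zeta|^2$, where $V_\infty(\zeta)=|\zeta+e|^{-1}$. Convergence results of the following kind appear in \cite{H3}.

\begin{lem}\label{conv}
$d_j\to d_\infty$ uniformly on compact subsets of $\R^3\times\R^3$.
\end{lem}
\begin{proof}
By Definition \ref{lacunary} and \eqref{sums}, $V_j\to V_\infty$ locally uniformly on $\R^3\setminus\{0,-e\}$. Lemma \ref{diam} and \eqref{sums} show that, for each fixed $\delta>0$ and all large $j$, the balls $B(0,\delta)$ and $B(-e,\delta)$ have $d_j$-diameter at most $C\sqrt\delta$. The same holds for $d_\infty$. Moreover
\begin{equation}\label{lower}
V_j(\zeta),\ V_\infty(\zeta)\ \ge\ (|\zeta|+2)^{-1}.
\end{equation}
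So the minimizing curves between points of a given compact set stay in a fixed compact set, for all these metrics.

Fix a small $\delta$, and take such a curve for one of the metrics $d_j,d_\infty$. Follow it, and on first meeting one of the two balls jump to the last point of the curve in that ball. There are at most two jumps, each of length at most $C\sqrt\delta$ in the other metric. On the rest of the curve $V_j/V_\infty\to1$ uniformly. Hence $|d_j-d_\infty|\le C\sqrt\delta+o(1)$, and we let $\delta\to0$.
\end{proof}

\begin{lem}\label{parabola}
Up to parametrization, the rays of $(\R^3,d_\infty)$ from $-e$ are Euclidean half-lines. A ray from $0$ lies in a half-plane bounded by $\R e$. If this half-plane is identified with $\{{\rm Im}\,\zeta\ge0\}\subset\C$ so that $e=1$, the ray is
\begin{equation}\label{par}
\zeta=2\lambda\exp(i\alpha)+\lambda^2\exp(2i\alpha),\qquad\lambda\ge0,
\end{equation}
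for some $\alpha\in[0,\pi/2]$. Along it $|\zeta|$ is strictly increasing, and $\angle\zeta$ tends to $\alpha$ as $\lambda\to0$ and to $2\alpha$ as $\lambda\to\infty$.
\end{lem}
\begin{proof}
With the radial coordinate $2\sqrt{|\zeta+e|}$, the space is the metric cone with vertex $-e$ over the round sphere of radius $1/2$. This gives the first assertion. The sphere has diameter $\pi/2<\pi$, so a ray from $0$ avoids the vertex and projects to a minimizing arc of the sphere. It therefore lies in a half-plane as stated. The classical Levi-Civita substitution $u=\sqrt{\zeta+1}$ maps the half-plane isometrically onto the first quadrant with the metric $4|du|^2$. There the rays from $1$ are $u=1+\lambda\exp(i\alpha)$ with $0\le\alpha\le\pi/2$. This gives \eqref{par}, from which the remaining statements follow.
\end{proof}

\section{Rays}
\subsection{Rescaled curves}
For a curve $\sigma\in\cR_j$ define its \emph{$j$-th rescaling} by $s\mapsto\sigma(L_js)/D_j$. It is $1$-Lipschitz for $d_j$. By \eqref{lower} and the Arzel\`a--Ascoli theorem, any sequence of rescalings with $j\to\infty$ has a locally uniformly convergent subsequence. Lemma \ref{conv} shows that the limit is a $d_\infty$-ray in two cases.
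\begin{itemize}
\item[(a)] The curves belong to $\cR_{j-1}$. Then the limit is a ray from $0$, because $D_{j-1}/D_j\to0$ and, by \eqref{ell}, $\ell(D_{j-1})/L_j\to0$.
\item[(b)] The curves are $d$-rays from $-D_je$. Then the limit is a ray from $-e$.
\end{itemize}
Fix $\rho>0$ in case (a), or $\rho\ge2$ in case (b). The rescaled times $\tau(\rho D_j)/L_j$ are bounded. Hence they converge to the unique time at which the limit ray has norm $\rho$.

\subsection{Doubling of the angle}
\begin{prop}\label{angle}
Put $\bar\vartheta_j:=\sup_{\sigma\in\cR_j}\vartheta_j(\sigma)$. Then $\bar\vartheta_j\to0$.
\end{prop}
\begin{proof}
Let $\vartheta:=\limsup\bar\vartheta_j\in[0,\pi]$. Along a sequence $j\to\infty$ choose $\sigma_j\in\cR_{j-1}$ with $\vartheta_{j-1}(\sigma_j)\to\vartheta$. We may assume that the $j$-th rescalings converge to a ray \eqref{par}.

Fix $\Lambda\ge\Lambda_0$. By Proposition \ref{neck} with the index $j-1$, the point of norm $1/\Lambda$ on the limit ray makes an angle with $e$ which is within $C\Lambda^{-1/4}$ of $\vartheta$. Letting $\Lambda\to\infty$ gives $\alpha=\vartheta$.

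We also have $\sigma_j\in\cR_j$. By Proposition \ref{neck} with the index $j$, the angle at the point of norm $\Lambda$ is at most $\vartheta+C\Lambda^{-1/4}$. Letting $\Lambda\to\infty$ gives $2\alpha\le\vartheta$. Thus $\vartheta=0$.
\end{proof}

\begin{prop}\label{close}
Let $\sigma,\sigma'\in\bigcup_j\cR_j$, and put $r=|\sigma(s)|$. As $s\to\infty$,
\[
\angle\sigma(s)\to0,\qquad d(\sigma(s),\sigma'(s))=o(s).
\]
Moreover $V(\sigma(s))\le2w(r)$ and $s\ge\ell(r)/2$ for large $s$.
\end{prop}
\begin{proof}
Since $\vartheta_{j-1}(\sigma)\to0$, the preceding argument shows that every limit of the rescalings of $\sigma$ has $\alpha=0$. So the rescalings converge to the half-line $\R_{\ge0}e$. For fixed $\Lambda$, it follows that $\angle\sigma\to0$ uniformly on the intervals $[\tau(D_j/\Lambda),\tau(\Lambda D_j)]$. On the intervals between these, Proposition \ref{neck} gives $\angle\sigma\le\bar\vartheta_j+C\Lambda^{-1/4}$. As $\Lambda$ is arbitrary, $\angle\sigma(s)\to0$.

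Note that $r\to\infty$ with $s$. By \eqref{ball},
\[
s\ge d(\sigma(0),\sigma(s))\ge(r-|\sigma(0)|)\sqrt{w(r)/2}\ge\ell(r)/2
\]
for large $s$. Choose $s'$ with $|\sigma'(s')|=r$. The Euclidean segment from $\sigma(s)$ to $\sigma'(s')$ lies within $o(r)$ of $re$. All but finitely many $a\in A$ have negative first coordinate. So for large $r$ every point $\zeta$ of the segment satisfies $|\zeta-a|\ge\frac12\max(r,|a|)$ for all $a\in A$, and hence $V(\zeta)\le2w(r)$. Therefore
\[
d(\sigma(s),\sigma'(s'))=o(\ell(r))=o(s).
\]
Finally $s=d(0,\sigma(s))+O(1)$ and $s'=d(0,\sigma'(s'))+O(1)$, so $|s-s'|=o(s)$. This allows us to replace $s'$ by $s$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
(i) Apply Proposition \ref{close} to $\mu\circ\gamma$ and $\mu\circ\gamma'$. It remains to see that the orbit through $\gamma(s)$ has length $o(s)$. By \eqref{ball} this length is
\[
2\pi V^{-1/2}\le\frac{C\ell(r)}{rw(r)}\le\frac{Cs}{rw(r)},\qquad r=|\mu\gamma(s)|,
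\]
and $rw(r)\ge\frac12\sharp(A\cap B(0,r))\to\infty$.

(ii) Since $|b_p-b_q|\le d_X(p,q)$, we may take $p$ to be a fixed point. Put $a=\mu(p)$ and choose $x_j\in\mu^{-1}(-D_je)$. For fixed $j$, let $y_i\to\infty$ realize the upper limit in \eqref{busemann} for $x=x_j$. Minimizing curves from $-D_je$ to $\mu(y_i)$ subconverge to a $d$-ray $\sigma_j\in\cR_j$. We have $d_X(p,y_i)=d(a,\mu(y_i))$ and $d_X(x_j,y_i)\ge d(-D_je,\mu(y_i))$. The triangle inequality then gives
\begin{equation}\label{coray}
b_p(x_j)\le d(a,\sigma_j(s))-s\qquad\text{for all }s\ge0 .
\end{equation}

Any limit of the $j$-th rescalings of the $\sigma_j$ is a half-line from $-e$. By Propositions \ref{neck} and \ref{angle}, its point of norm $\Lambda$ makes an angle at most $C\Lambda^{-1/4}$ with $e$, for every large $\Lambda$. So the half-line has direction $e$, and it reaches $0$ at the time $d_\infty(-e,0)=2$. Since $a/D_j\to0$, Lemma \ref{conv} yields
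\[
d(a,\sigma_j(2L_j))=o(L_j),\qquad d_X(p,x_j)=(2+o(1))L_j .
\]
Taking $s=2L_j$ in \eqref{coray}, we obtain $b_p(x_j)\le-(1-o(1))d_X(p,x_j)$. The reverse bound $b_p\ge-d_X(p,\cdot)$ always holds, so \eqref{minusone} follows. \qed

\section{Applications}
We first consider points on the axis. Infinite configurations on a half-line all define the same holomorphic symplectic surface \cite[Section 6]{H2}, so the metrics of the next theorem live on one complex manifold.

\begin{thm}\label{horo}
Let $A\subset\R e$ be lacunary, with $D_j\le N_j^3$ for all large $j$. Then $\lim_{y\to\infty}(d_X(p,y)-d_X(x,y))$ exists for all $p,x\in X$.
\end{thm}
\begin{proof}
Let $H=\{(t,z);\ z\in\R_{\ge0}\}$. The retraction $(t,z)\mapsto(t,|z|)$ does not increase lengths, so $d$ restricts to the length metric of $H$. Let $\nu:X\to H$ be the composition of $\mu$ with this retraction.

In the plane containing $H$, each function $\log|\zeta-a|$ is harmonic off $a$. Hence $\log V$ is subharmonic off $A$, and $V|d\zeta|^2$ has nonpositive curvature there. The components of $\R e\setminus A$ are geodesics, by reflection symmetry. Near $a\in A$, the coordinate $u=\sqrt{\zeta-a}$ identifies $H$ with a quadrant. The metric becomes $(2+4|u|^2U)|du|^2$, where $U=V-(2|\zeta-a|)^{-1}$ is smooth. Thus $H$ is locally a convex subset of a smooth surface of nonpositive curvature. Being complete and simply connected, it is a CAT(0) space \cite[II.4.1]{BH}.

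The distance between two rays of $H$ is a convex function of $s$, and it is $o(s)$ by Proposition \ref{close}. Hence it is bounded, and $H$ has just one point at infinity. For a proper CAT(0) space the visual and horofunction compactifications agree \cite[II.8.13]{BH}. So $d(\nu(p),\nu(y))-d(\nu(x),\nu(y))$ converges as $y\to\infty$. It now suffices to prove that, for fixed $x$,
\begin{equation}\label{excess}
0\le d_X(x,y)-d(\nu(x),\nu(y))\to0\qquad(y\to\infty).
\end{equation}

Let $c$ be the ray of $H$ from $\nu(x)$, and put $r=|c(s)|$. It stays within bounded distance of the axis. By \eqref{ball} on $B(0,2r)$, its distance from the axis is at least $\frac12|z|\sqrt{w(r)}$. Since $V\le2w(r)$ along $c$ for large $s$, the number $K:=\sup_cV|z|^2$ is finite, and $V\to0$ along $c$. Furthermore
\[
\int_0^\infty V(c(s))\,ds=\int_cV^{3/2}|d\zeta|\ge2^{-3/2}\int_{|c(0)|}^\infty w(\rho)^{3/2}d\rho=\infty,
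\]
because $w\ge N_j/(4D_j)$ on $[D_j/2,D_j]$ and $N_j^3\ge D_j$. So $m:=\min(V\circ c,1)$ also has infinite integral.

Fix $T>0$, and let $c_y$ be the unit speed geodesic of $H$ from $\nu(x)$ to $\nu(y)$. As $y\to\infty$, it converges to $c$ on $[0,T]$. We turn it into a curve from $x$ to $y$ in two steps.
\begin{itemize}
\item Rotate $c_y(s)$ about the axis by an angle $\varphi(s)$, so that it joins $\mu(x)$ to $\mu(y)$. Take $\varphi$ affine on $[0,T]$ and constant afterwards, with total variation at most $\pi$.
\item Lift the result horizontally from $x$, and act by $\chi(s)\in S^1$ with $\chi(0)=0$, so that it ends at $y$. Take $\dot\chi$ proportional to $m$ on $[0,T]$ and zero afterwards, with total variation at most $\pi$.
\end{itemize}
The speed of this curve is $(1+V|z|^2\dot\varphi^2+V^{-1}\dot\chi^2)^{1/2}$. The functions $V|z|^2$ and $V^{-1}$ extend continuously to $H$, and $m^2/V\le m$ along $c$. Therefore the upper limit of the difference in \eqref{excess} is at most
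\[
\frac{\pi^2}{2}\Big(\frac KT+\Big(\int_0^Tm\,ds\Big)^{-1}\Big).
\]
Letting $T\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n=4$, apply Theorems \ref{main2} and \ref{horo} to the set \eqref{example}. For $n>4$, take the product with a flat torus. The distance in the product exceeds $d_X$ by a bounded amount, which tends to $0$ as $d_X\to\infty$. So both assertions persist.
\end{proof}

Finally we prescribe the complex structure. The next theorem also shows that Euclidean volume growth, in Shen's properness theorem, cannot be replaced by any lower bound of smaller order, even for Ricci-flat K\"ahler metrics on Stein surfaces.

\begin{thm}\label{prescribed}
Let $f$ be an entire function with infinitely many zeros, all simple, and let $\psi>0$ be nondecreasing with $\psi(R)\to\infty$. Then $X_f=\{xy=f(z)\}$ carries a complete Ricci-flat K\"ahler metric for which $x^{-1}dx\wedge dz$ is parallel, \eqref{minusone} holds at every point $p$, and
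\[
{\rm Vol}\,B(p,R)\ge R^4/\psi(R)\qquad\text{for all large }R.
\]
\end{thm}
\begin{proof}
Divide the zeros of $f$ into sets $Z_j$ with $N_j=j!$ elements. Choose $D_j$ inductively so that
\[
D_j\ge j^2D_{j-1},\qquad D_j\ge j\max_{z\in Z_j}|z|,\qquad \psi(\sqrt{D_j})\ge jN_{j+1},
\]
starting from $D_0=1$. The clusters $A_j=\{-D_j\}\times Z_j$ form a lacunary set. By Proposition \ref{complex} and Theorem \ref{main2}, only the volume bound remains.

By \eqref{ball} there is $C_0\ge1$ such that $\mu^{-1}(B(0,r))\subset B(p,R)$ when $R=C_0\ell(r)$ and $r$ is large. Every large $R$ is of this form. Hence
\[
{\rm Vol}\,B(p,R)\ge2\pi\int_{B(0,r)}V\ge r^3w(r)=\frac{R^4}{C_0^4\,rw(r)}.
\]
Let $D_j\le r\le D_{j+1}$. By \eqref{sums}, for large $j$ we have
\[
rw(r)\le D_{j+1}w(D_{j+1})\le N_{j+1},\qquad R\ge\ell(D_j)\ge\sqrt{D_j}.
\]
So $rw(r)\le\psi(R)/j$, and the bound follows as soon as $j\ge C_0^4$.
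\end{proof}

\end{document}
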